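\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbf D}
\newcommand{\PP}{\mathcal P}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\mpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Duality and walls for Bridgeland stability on abelian surfaces}
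\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 14F08}

\begin{abstract}
We give short proofs of the two main results of Yanagida and Yoshioka on Bridgeland stability for abelian surfaces. The first is the invariance of stability under covariant and contravariant Fourier-Mukai transforms, which we derive from the semicontinuity theorem. The second is the structure of the walls for $1-\ell\varrho_X$ in Picard number $1$, which we read off from one change of coordinates.
\end{abstract}
\maketitle

\section{Introduction}

Fix an abelian surface $X$ over an arbitrary field $\kk$, and write $\DD(X)$ for its bounded derived category. To a class $\beta\in\NS(X)_\QQ$ and an ample class $\omega\in\NS(X)_\QQ$, Bridgeland \cite{Br} attached a stability condition $\sigma_{(\beta,\omega)}$ whose stability function is
\[
Z_{(\beta,\omega)}(E)=\mpr{e^{\beta+\ii\omega},v(E)}.
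\]
In \cite{YY2}, Yanagida and Yoshioka studied how these stability conditions and their walls behave under Fourier-Mukai transforms. Their paper has two main results, and we reprove both.

The first says that contravariant Fourier-Mukai transforms preserve stability, as covariant ones do by the work of Bridgeland. It is proved in \cite[sect.~3]{YY2} for Mukai vectors with $\mpr{v^2}>0$ and general $(\beta,\omega)$. That proof passes, by a twisted Fourier-Mukai transform and a theorem of \cite{MYY2}, to a moduli space of $\mu$-stable bundles.

The second concerns $v=1-\ell\varrho_X$ when $\NS(X)=\ZZ H$ and $(H^2)=2n$. An arithmetic group $G_{n,\ell}$ permutes the walls for $v$ with finitely many orbits, and the codimension $0$ walls make up one orbit. If $\sqrt{\ell/n}$ is irrational, every orbit accumulates at the two points $(\pm\sqrt{\ell/n},0)$. The proof in \cite[sect.~4--6]{YY2} uses numerical solutions and their moduli of complexes from \cite{YY1}, a classification of codimension $0$ walls based on \cite{MYY1}, the finiteness of walls along a rational vertical line, and Dirichlet's unit theorem.

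The paper is arranged as follows. Section \ref{sect:prelim} fixes notation. In section \ref{sect:FM} we prove the first result for all $v$ and all $(\beta,\omega)$ (Theorem \ref{thm:FM}). We show that a stability condition with stability function $Z_{(\beta,\omega)}$ is an even shift of $\sigma_{(\beta,\omega)}$, which settles the covariant and contravariant cases together. The key observation is that a destabilizing object of a skyscraper sheaf is $\Pic^0(X)$-invariant by semicontinuity alone. No moduli space and no property of the kernel of the transform is used.

In section \ref{sect:walls} we prove the second result (Theorem \ref{thm:walls}), independently of the first. In a suitable coordinate the walls are concentric semicircles, and $G_{n,\ell}$ acts on their radii by dilations and inversions. A bound on the radius bounds the Mukai vector of the wall, and all the finiteness statements follow from this. The only arithmetic needed is the solvability of Pell's equation. Section \ref{sect:example} gives an example. We do not revisit the applications to Gieseker stability in \cite{YY2}.

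We end with the relation to other work. The plan of section \ref{sect:FM}, to prove that points are stable and then recover the heart, is Bridgeland's \cite[sect.~10, 15]{Br}. Bayer and Macr\`i \cite[sect.~2]{BM} treat the derived dual on K3 surfaces in this way, and Martinez \cite{Mar} proves a duality theorem on arbitrary surfaces. The stability of points has been deduced from Mukai's inequality and the absence of rigid objects (\cite{HMS}; see \cite[sect.~4]{Po2} for positive characteristic). The argument closest to ours is that of Fu, Li and Zhao \cite{FLZ} over $\CC$, and the use of $\Pic^0(X)$-invariance is theirs. They obtain it from Polishchuk's theorem on constant families of $t$-structures \cite{Po1}, and they compare the phases of different points through Harder-Narasimhan filtrations of line bundles on curves. Here each of these two steps is replaced by a few elementary lines. Our semicontinuity argument is modelled on the rigidity of semiorthogonal decompositions due to Kawatani and Okawa \cite{KO}; see also \cite{Pi}.

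As for section \ref{sect:walls}, the nesting of walls is found in \cite{MM}, \cite{Ma} and \cite{YY2}, and the matrix model of the Mukai lattice is from \cite{YY1}. Yoshioka \cite{Y} describes the walls in the positive cone of $v^\perp$, on which our radius can be viewed as a coordinate, and he gives the non-emptiness criterion of Lemma \ref{lem:radius}. For $\ell=1$, Rojas \cite{Ro} parametrizes the walls by Pell's equation.

\section{Preliminaries on stability conditions}\label{sect:prelim}

\subsection{The Mukai lattice}

The Mukai lattice is $H^*(X,\ZZ)_{\mathrm{alg}}=\ZZ\oplus\NS(X)\oplus\ZZ\varrho_X$ with the pairing
\[
\mpr{(r,D,a),(r',D',a')}=(D,D')-ra'-r'a,
\]
and $v(E)=\operatorname{ch}(E)$ is the Mukai vector of $E\in\DD(X)$. A \emph{covariant Fourier-Mukai transform} is an integral functor $\DD(X)\to\DD(Y)$ which is an equivalence, where $Y$ is an abelian surface. A \emph{contravariant} one is the composite of such a functor with $E\mapsto E^\vee=\mathbf R\mathcal Hom(E,\mathcal O_X)$. Both kinds induce isometries of Mukai lattices, which we denote by the same letter as the functor.

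We write $\kk_x$ for the structure sheaf of a closed point $x$, and $(\DD^{\le0},\DD^{\ge0})$ for the standard $t$-structure.

\subsection{Stability conditions}

A stability condition is written $(Z,\PP)$, where $\PP(\phi)$ is the abelian category of semi-stable objects of phase $\phi\in\RR$. We always require $\PP(\phi)$ to have finite length; its simple objects are the stable objects. For an interval $I$, we denote by $\PP I$ the extension closure of the $\PP(\phi)$ with $\phi\in I$. The pair $(Z,\PP)$ is determined by $Z$ and the heart $\PP(0,1]$. Every non-zero object of the heart is sent by $Z$ into $\HH\cup\RR_{<0}$, where $\HH$ is the upper half plane.

Let $\beta,\omega\in\NS(X)_\QQ$ with $\omega$ ample. Let $\mathfrak T\subset\Coh(X)$ be generated by the torsion sheaves and the $\mu_\omega$-stable sheaves of slope $>(\beta,\omega)$, and let $\mathfrak F$ be generated by the $\mu_\omega$-stable sheaves of slope $\le(\beta,\omega)$. Then $(\mathfrak T,\mathfrak F)$ is a torsion pair, and its tilt $\mathfrak A_{(\beta,\omega)}$ is the extension closure of $\mathfrak T$ and $\mathfrak F[1]$. By definition $\sigma_{(\beta,\omega)}=(Z_{(\beta,\omega)},\PP_{(\beta,\omega)})$ is the stability condition with this heart (\cite{Br}, \cite[sect.~1]{MYY1}). The categories $\PP_{(\beta,\omega)}(\phi)$ have finite length because $Z_{(\beta,\omega)}$ has discrete image.

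\section{Fourier-Mukai transforms and duality}\label{sect:FM}

\subsection{A stability condition is determined by its stability function}

\begin{lem}\label{lem:point}
Let $A\to\kk_x\to B\to A[1]$ be an exact triangle with $\Hom(A,B[i])=0$ for all $i\le0$. Then $A=0$ or $B=0$.
\end{lem}

\begin{proof}
We first show that $A$ has finite support. For this we may extend $\kk$ to its algebraic closure, which replaces $\kk_x$ by a $0$-dimensional sheaf $T$. By semicontinuity,
\[
\Hom(A\otimes L,B)=\Hom(A,B\otimes L)=0
\]
for all $L$ in a neighborhood of the origin of $\Pic^0(X)$. For such $L$, an isomorphism $T\otimes L\cong T$ and its inverse lift to morphisms $f:A\otimes L\to A$ and $g:A\to A\otimes L$. Then $fg-1$ factors through $B[-1]$ and $gf-1$ factors through $B\otimes L[-1]$, so both vanish. Thus $A\otimes L\cong A$. The neighborhood generates the group $\Pic^0(X)$, so this holds for every $L\in\Pic^0(X)$.

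Suppose that the support of a cohomology sheaf $F$ of $A$ contains an integral curve, with normalization $\nu:C\to X$. The bundle $V=\nu^*F/(\text{torsion})$ has rank $r>0$ and satisfies $V\otimes\nu^*L\cong V$. Taking determinants, we get $\nu^*L^{\otimes r}\cong\mathcal O_C$ for all $L$. Hence $\nu^*:\Pic^0(X)\to\Pic^0(C)$ is zero. This is absurd, since $\nu^*$ is dual to the non-zero homomorphism $\operatorname{Jac}(C)\to X$.

So $A$ and $B$ have finite support, and we return to the field $\kk$. Their direct summands at a point $y\ne x$ satisfy $A_y\cong B_y[-1]$, so they vanish by the hypothesis. Assume that $A,B\ne0$. Let $H^a(A)$ be the top cohomology sheaf of $A$, and $H^b(B)$ the bottom one of $B$. Both are supported at $x$, so
\[
\Hom(A,B[b-a])=\Hom(H^a(A),H^b(B))\ne0,
\]
and hence $a<b$. The long exact sequence now shows that $H^a(A)\to H^a(\kk_x)$ is injective and $H^b(\kk_x)\to H^b(B)$ is surjective. Thus $a=0=b$, a contradiction.
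\end{proof}

The comparison of top and bottom cohomology adapts an argument which \cite{FLZ} attributes to Bayer. In the next proof, Step 3 is \cite[Lem.~10.1]{Br}, and Step 4 shortens the proof of \cite[Prop.~10.3]{Br}.

\begin{prop}\label{prop:unique}
Let $\beta,\omega\in\NS(X)_\QQ$ with $(\omega^2)>0$, and let $(Z,\PP)$ be a stability condition with $Z=Z_{(\beta,\omega)}$. Then $\omega$ is ample, and there is $k\in\ZZ$ such that $\PP(\phi)=\PP_{(\beta,\omega)}(\phi+2k)$ for all $\phi$.
\end{prop}

\begin{proof}
\emph{Step 1: each $\kk_x$ is stable.}
Let $F\in\PP(\phi)$ be the Harder-Narasimhan factor of $\kk_x$ of largest phase, and let $S$ be a simple subobject of $F$ in $\PP(\phi)$. Let $A\subset F$ be maximal among the subobjects whose Jordan-H\"older factors are all isomorphic to $S$. Then $\Hom(S,F/A)=0$. The cone $B$ of $A\to\kk_x$ is built from $F/A$ and objects of smaller phase, so $\Hom(A,B[i])=0$ for $i\le0$. By Lemma \ref{lem:point}, $\kk_x=A$. Hence there is a non-zero composite $\kk_x\twoheadrightarrow S\hookrightarrow\kk_x$. It is invertible because $\operatorname{End}(\kk_x)$ is a field. Therefore $\kk_x\cong S$.

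\emph{Step 2: the phase $\phi_x$ of $\kk_x$ does not depend on $x$.}
Let $E$ be stable of phase $\phi$, and not a shift of any $\kk_x$. By Serre duality, $\Hom(E,\kk_x[i])$ is dual to $\Hom(\kk_x[i],E[2])$. A non-zero morphism between non-isomorphic stable objects strictly raises the phase, so
\begin{equation}\label{eq:range}
\Hom(E,\kk_x[i])\ne0\ \Longrightarrow\ \phi<\phi_x+i<\phi+2.
\end{equation}
The left hand side says exactly that the minimal free resolution of the stalk $E_x$ has a non-zero term in degree $-i$.

Take for $E$ a stable factor of $\mathcal O_X$ of non-zero rank, and choose $i$ such that $H^{-i}(E)$ has support $X$. Then \eqref{eq:range} applies at every $x$, so all the $\phi_x$ lie in one open interval of length $2$. They are odd integers, since $Z(\kk_x)<0$. Hence they coincide. After an even shift we may assume that $\phi_x=1$.

\emph{Step 3: comparison with $\Coh(X)$.}
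Now the conclusion of \eqref{eq:range} reads $|\phi-i|<1$. So $E$ is locally a complex of free modules, in degrees $\le0$ if $\phi>0$, and in degrees $\ge0$ if $\phi\le0$. Adding the shifts of the $\kk_x$ and taking extensions, we obtain
\begin{equation}\label{eq:amplitude}
\PP(0,\infty)\subset\DD^{\le0},\qquad\PP(-\infty,0]\subset\DD^{\ge0},
\end{equation}
and $H^0(G)$ is torsion free for $G\in\PP(-\infty,0]$.

Let $F$ be a coherent sheaf. By \eqref{eq:amplitude}, there is no non-zero morphism from $\PP(1,\infty)$ to $F$, or from $F$ to $\PP(-\infty,-1]$. So there is an exact triangle
\begin{equation}\label{eq:split}
F'\to F\to F''\to F'[1],\qquad F'\in\PP(0,1],\quad F''\in\PP(-1,0].
\end{equation}
Since $F'\in\DD^{\le0}$ and $F''\in\DD^{\ge0}$, the long exact sequence shows that \eqref{eq:split} is a short exact sequence of sheaves. Moreover $F''$ is torsion free.

\emph{Step 4: the heart.}
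For $F=\mathcal O_C$ with $C$ an ample curve, we get $F''=0$. Hence $(\omega,C)=\operatorname{Im}Z(\mathcal O_C)\ge0$. As $(\omega^2)>0$ and $X$ is abelian, $\omega$ is ample.

If $F\in\mathfrak T$, then $F''\in\mathfrak T\subset\mathfrak A_{(\beta,\omega)}$, while $F''[1]\in\PP(0,1]$. The numbers $\pm Z(F'')$ cannot both lie in $\HH\cup\RR_{<0}$, so $F''=0$. If $F\in\mathfrak F$, then $F'\in\mathfrak F$, and $F'=0$ for the same reason. Thus $\mathfrak T$ and $\mathfrak F[1]$ lie in $\PP(0,1]$, that is, $\mathfrak A_{(\beta,\omega)}\subset\PP(0,1]$. An inclusion of hearts of bounded $t$-structures is an equality.
\end{proof}

\subsection{Preservation of stability}

\begin{thm}\label{thm:FM}
Let $\Phi:\DD(X)\to\DD(Y)$ be a Fourier-Mukai transform. Set $\epsilon=1$ if $\Phi$ is covariant and $\epsilon=-1$ if it is contravariant. For all $\beta,\omega\in\NS(X)_\QQ$ with $\omega$ ample, we have
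\[
\Phi(e^{\beta+\epsilon\ii\omega})=c\,e^{\beta'+\ii\omega'}
\]
with $c\in\CC^\times$, $\beta',\omega'\in\NS(Y)_\QQ$ and $\omega'$ ample. Moreover there is $\theta\in\RR$ with $c=|c|e^{\pi\ii\theta}$ such that
\[
\Phi(\PP_{(\beta,\omega)}(\phi))=\PP_{(\beta',\omega')}(\epsilon\phi-\theta)\qquad(\phi\in\RR).
\]
In particular, $E$ is $\sigma_{(\beta,\omega)}$-(semi-)stable if and only if $\Phi(E)$ is $\sigma_{(\beta',\omega')}$-(semi-)stable.
\end{thm}

\begin{proof}
The vector $\Omega=\Phi(e^{\beta+\epsilon\ii\omega})$ is defined over $\QQ(\ii)$ and satisfies $\mpr{\Omega^2}=0$ and $\mpr{\Omega,\overline\Omega}=2(\omega^2)>0$. Its rank $c$ is not $0$. Otherwise the real and imaginary parts of $c_1(\Omega)$ would span a positive definite plane in $\NS(Y)_\RR$, against the Hodge index theorem. Being isotropic, $\Omega$ is then of the form $c\,e^{\beta'+\ii\omega'}$, and $|c|^2(\omega'^2)=(\omega^2)>0$.

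Choose any $\theta$ with $c=|c|e^{\pi\ii\theta}$, and define $\PP'$ by $\PP'(\epsilon\phi-\theta):=\Phi(\PP_{(\beta,\omega)}(\phi))$. This is a slicing of $\DD(Y)$ by categories of finite length, since for $\epsilon=-1$ the arrows, the shifts and the order of the phases are all reversed. For $0\ne E\in\PP_{(\beta,\omega)}(\phi)$ we have
\[
Z_{(\beta',\omega')}(\Phi(E))=c^{-1}\mpr{e^{\beta+\epsilon\ii\omega},v(E)}\in\RR_{>0}\,e^{\pi\ii(\epsilon\phi-\theta)}.
\]
So $(Z_{(\beta',\omega')},\PP')$ is a stability condition. Apply Proposition \ref{prop:unique} to it and change $\theta$ by an even integer.
\end{proof}

\begin{cor}\label{cor:moduli}
\begin{enumerate}
\item[(1)] $\Phi$ induces an isomorphism from the moduli stack of $\sigma_{(\beta,\omega)}$-semi-stable objects of Mukai vector $v$ and phase $\phi$ to that of $\sigma_{(\beta',\omega')}$-semi-stable objects of Mukai vector $\Phi(v)$ and phase $\epsilon\phi-\theta$. Hence the moduli schemes $M_{(\beta,\omega)}(v)$ and $M_{(\beta',\omega')}(\Phi(v))$ are isomorphic whenever they exist.
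\item[(2)] The functor $E\mapsto E^\vee[1]$ maps $\PP_{(\beta,\omega)}(\phi)$ onto $\PP_{(-\beta,\omega)}(1-\phi)$, and gives $M_{(\beta,\omega)}(v)\cong M_{(-\beta,\omega)}(-v^\vee)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The functors $\Phi$ and $\Phi^{-1}$ act on families of perfect complexes and commute with base change, so we apply the theorem to each geometric fiber. The number $\theta$ is not affected by a field extension. Indeed it is fixed modulo $2$ by $c$, and is then fixed by the degrees of the cohomology sheaves of $\Phi(\kk_0)$, because the hearts lie in degrees $-1$ and $0$.

(2) Here $\Omega=-e^{-\beta+\ii\omega}$. Since $\kk_x^\vee[1]\cong\kk_x[-1]$ has phase $0$, we get $\theta=-1$.
\end{proof}

\begin{rem}
The rationality of $(\beta,\omega)$ served only to define $\sigma_{(\beta,\omega)}$. The proofs apply unchanged to Bridgeland's stability conditions with real parameters.
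\end{rem}

\section{The walls for $1-\ell\varrho_X$ when $\NS(X)=\ZZ H$}\label{sect:walls}

In this section $\NS(X)=\ZZ H$ with $H$ ample, and
\[
n:=(H^2)/2,\qquad v:=1-\ell\varrho_X\quad(\ell\in\ZZ_{>0}),\qquad\kappa:=\sqrt{\ell/n}.
\]

\subsection{Definitions and statement}

For $z=s+\ii t\in\HH$ we write $Z_z:=Z_{(sH,tH)}$. Thus
\[
Z_z(u)=-nrz^2+2ndz-a,\qquad u=(r,dH,a).
\]
The real Mukai space has signature $(2,1)$, and $\ker Z_z$ is the orthogonal complement of a positive definite plane. So $\ker Z_z$ is a negative definite line. The following notions are those of \cite{YY2}.

\begin{defn}
A \emph{wall} for $v$ is a non-empty set $W_u=\{z\in\HH\mid\RR Z_z(u)=\RR Z_z(v)\}$, where $u\notin\QQ v$ is a Mukai vector with
\begin{equation}\label{eq:wall}
\mpr{u^2}\ge0,\qquad\mpr{(v-u)^2}\ge0,\qquad\mpr{u,v-u}>0.
\end{equation}
The \emph{codimension} of a wall $W$ is
\begin{equation}\label{eq:codim}
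\codim W:=\min\Big\{\sum_{i<j}\mpr{v_i,v_j}-\sum_ie(v_i)+1\Big\}.
\end{equation}
Here $z$ is a point of $W$, and the minimum is over the decompositions $v=v_1+\dots+v_h$ ($h\ge2$) into pairwise non-proportional Mukai vectors with $\mpr{v_i^2}\ge0$ and $Z_z(v_i)\in\RR_{>0}Z_z(v)$. We put $e(u)=1$ if $\mpr{u^2}>0$, and $e(u)=m$ if $u$ is $m>0$ times a primitive isotropic vector.
\end{defn}

\begin{rem}
In \cite{YY2}, $e(u)$ is written as $\dim\mathcal M_H(u)^{ss}-\mpr{u^2}$, where $\mathcal M_H(u)^{ss}$ is the stack of semi-stable sheaves. We have inserted the known value of this number (\cite[Lem.~3.8]{KY}, \cite[sect.~4]{MYY1}). Also, the $v_i$ are required there to have distinct phases at a point $z'$ of an adjacent chamber. This is the same as being non-proportional: for $W=W_u$ they lie in the plane $\RR u+\RR v$, on which $Z_{z'}$ is injective.
\end{rem}

As in \cite[sect.~6]{YY1}, we identify $u=(r,dH,a)$ with the matrix $\left(\begin{smallmatrix}r&d\sqrt n\\d\sqrt n&a\end{smallmatrix}\right)$, whose determinant is $-\mpr{u^2}/2$. The group
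\[
\widehat G:=\left\{g=\begin{pmatrix}x_1\sqrt{n_2}&x_2\sqrt{n_1}\\x_3\sqrt{n_1}&x_4\sqrt{n_2}\end{pmatrix}\ \middle|\ x_i\in\ZZ,\ n_i\in\ZZ_{>0},\ n_1n_2=n,\ \det g=\pm1\right\}
\]
acts on the Mukai lattice by the isometries $u\cdot g:={}^tg\,u\,g$. Up to sign, Fourier-Mukai transforms act through this group. We set
\[
G_{n,\ell}:=\{g\in\widehat G\mid v\cdot g=\pm v\}.
\]
If $v\cdot g=\pm v$, then $u\mapsto\pm u\cdot g$ preserves \eqref{eq:wall}, and we put $W_u\cdot g:=W_{\pm u\cdot g}$. A point is an \emph{accumulation point} of a set of walls if each of its neighborhoods meets infinitely many of them.

\begin{thm}\label{thm:walls}
\begin{enumerate}
\item[(1)] Distinct walls are disjoint, and $G_{n,\ell}$ acts on the set of walls. The line $C_0:s=0$ is a wall, and its orbit is the set of codimension $0$ walls.
\item[(2)] If $\kappa\in\QQ$, there are finitely many walls, and $C_0$ is the only one of codimension $0$.
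\item[(3)] Let $\kappa\notin\QQ$. Then there is an element $A_\ell=\left(\begin{smallmatrix}q&\ell p\\p&q\end{smallmatrix}\right)$ of $G_{n,\ell}$ with $q+p\sqrt\ell>1$ minimal. Write $A_\ell^m=\left(\begin{smallmatrix}b_m&\ell a_m\\a_m&b_m\end{smallmatrix}\right)$. The codimension $0$ walls are $C_0$ and the pairwise distinct semicircles
\[
C_m:\ \Big(s-\frac{b_m}{a_m\sqrt n}\Big)\Big(s-\frac{\ell a_m}{b_m\sqrt n}\Big)+t^2=0\qquad(0\ne m\in\ZZ).
\]
The closed region between $C_{-1}$ and $C_0$ contains finitely many walls, and contains a member of every orbit. So there are finitely many orbits. Each orbit has exactly two accumulation points, $(s,t)=(\pm\kappa,0)$.
\end{enumerate}
\end{thm}

\subsection{The radius of a wall}

The matrix of $v$ defines the quadratic form $x^2-\ell y^2$, whose isotropic lines are spanned by $f_\pm:={}^t(\sqrt\ell,\pm1)$. In the basis $f_+,f_-$, the matrix of $u=(r,dH,a)$ has the entries
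\begin{equation}\label{eq:coord}
\xi_\pm(u):={}^tf_\pm\,u\,f_\pm=\ell r+a\pm2d\sqrt{n\ell},\qquad{}^tf_+\,u\,f_-=\ell r-a=\mpr{u,v}.
\end{equation}
These three numbers are linear coordinates on the real Mukai space, and $\xi_+=\xi_-=0$ defines the line $\RR v$. Taking determinants, we get
\begin{equation}\label{eq:norm}
N(u):=\xi_+(u)\xi_-(u)=\mpr{u,v}^2-\mpr{u^2}\mpr{v^2}=\mpr{u,v-u}^2-\mpr{u^2}\mpr{(v-u)^2}.
\end{equation}
On $\HH$ we use the coordinate
\[
w:=\frac{\kappa+z}{\kappa-z}.
\]
The map $z\mapsto w$ is an automorphism of $\HH$ which sends $-\kappa$ to $0$ and $\kappa$ to $\infty$.

\begin{lem}\label{lem:radius}
Let $u\notin\QQ v$ satisfy \eqref{eq:wall}. Then $W_u\ne\emptyset$ if and only if $N(u)>0$. In this case $1\le N(u)\le\ell^2$, and $W_u$ is the semicircle $|w|=R$ of radius
\[
R=R(W_u):=\sqrt{\xi_+(u)/\xi_-(u)}.
\]
For each $M>1$, only finitely many walls have $M^{-1}\le R\le M$.
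\end{lem}

\begin{proof}
Expanding the right hand side by \eqref{eq:coord}, one checks that
\[
4\kappa^2Z_z(u)=2\mpr{u,v}(\kappa^2-z^2)-\xi_+(u)(\kappa-z)^2-\xi_-(u)(\kappa+z)^2.
\]
Since $Z_z(v)=n(\kappa^2-z^2)$, this gives
\[
4\ell\,\frac{Z_z(u)}{Z_z(v)}=2\mpr{u,v}-\xi_+(u)\,w^{-1}-\xi_-(u)\,w.
\]
The ratio is non-zero because $\mpr{u^2}\ge0$. It is real if and only if $\xi_+(u)=\xi_-(u)|w|^2$. This proves the criterion and the description of $W_u$.

We have $2\ell=\mpr{u^2}+2\mpr{u,v-u}+\mpr{(v-u)^2}$. So \eqref{eq:wall} gives $0<\mpr{u,v-u}\le\ell$ and $0<\mpr{u,v}<2\ell$. By \eqref{eq:norm}, $N(u)$ is an integer $\le\ell^2$. If $M^{-1}\le R\le M$, then $|\xi_\pm(u)|=\sqrt{N(u)}\,R^{\pm1}\le\ell M$. Thus all three coordinates \eqref{eq:coord} of the lattice vector $u$ are bounded.
\end{proof}

An element of $G_{n,\ell}$ permutes the two lines $\RR f_\pm$, and $\Delta:=\operatorname{diag}(1,-1)\in G_{n,\ell}$ exchanges $f_+$ and $f_-$. The real matrices preserving both lines are
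\[
P(p,q):=\begin{pmatrix}q&\ell p\\p&q\end{pmatrix},\qquad P(p,q)f_\pm=(q\pm p\sqrt\ell)f_\pm.
\]
Let $S_{n,\ell}$ be the group of those which lie in $\widehat G$. Since $v\cdot P(p,q)=(q^2-\ell p^2)v$, we have $G_{n,\ell}=S_{n,\ell}\rtimes\langle\Delta\rangle$. By \eqref{eq:coord}, $\Delta$ exchanges $\xi_+$ and $\xi_-$, and $P(p,q)\in S_{n,\ell}$ multiplies $\xi_\pm$ by $(q\pm p\sqrt\ell)^2=(q+p\sqrt\ell)^{\pm2}$. Hence $W\cdot g$ is a wall depending only on $W$ and $g$, and
\begin{equation}\label{eq:action}
R(W\cdot\Delta)=R(W)^{-1},\qquad R(W\cdot P(p,q))=(q+p\sqrt\ell)^2R(W).
\end{equation}

\subsection{Codimension 0 walls}

Let $\mathcal I$ be the set of Mukai vectors $u$ with $\mpr{u^2}=0$ and $\mpr{u,v}=1$. Each $u\in\mathcal I$ satisfies \eqref{eq:wall} and $N(u)=1$, so it defines a wall. For $u=-\varrho_X$ this is the wall of radius $1$, namely $C_0$.

\begin{lem}\label{lem:codim0}
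The codimension $0$ walls are the $W_u$ with $u\in\mathcal I$.
\end{lem}

\begin{proof}
Let $u,u'$ be non-proportional with $\mpr{u^2},\mpr{u'^2}\ge0$, and suppose that $Z_z(u')=\lambda Z_z(u)$ with $\lambda\in\RR$. Then $u'-\lambda u\in\ker Z_z$ has negative square. Hence
\begin{equation}\label{eq:CS}
2\lambda\mpr{u,u'}>\mpr{u'^2}+\lambda^2\mpr{u^2}\ge2|\lambda|\sqrt{\mpr{u^2}\mpr{u'^2}}.
\end{equation}

Take a decomposition as in \eqref{eq:codim}, and write $v_i=e_iu_i$ with $e_i=e(v_i)$. By \eqref{eq:CS}, $\mpr{u_i,u_j}\ge1$ for $i\ne j$. So the value of the decomposition is at least $\sum_{i<j}e_ie_j-\sum_ie_i+1$. For $h\ge3$ this is positive, since already $e_1e_2+e_2e_3+\dots+e_he_1\ge\sum_ie_i$. For $h=2$ it equals $(e_1-1)(e_2-1)\ge0$. Thus $\codim W\ge0$.

If the value is $0$, then $h=2$, $\mpr{u_1,u_2}=1$, and we may assume that $e_2=1$. By \eqref{eq:CS}, $\mpr{u_1^2}\mpr{u_2^2}<1$. If $\mpr{u_1^2}=0$, then $u_1\in\mathcal I$. Otherwise $e_1=1$ and $\mpr{u_2^2}=0$, so $u_2\in\mathcal I$. The wall of this element of $\mathcal I$ contains $z$, so it equals $W$ by Lemma \ref{lem:radius}.

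Conversely, let $u\in\mathcal I$ and $z\in W_u$. The vector $u':=v-\ell u$ is isotropic with $\mpr{u,u'}=1$, so $u$ and $u'$ are primitive. By \eqref{eq:CS}, $Z_z(u')\in\RR_{>0}Z_z(u)$. Thus $v=\ell u+u'$ occurs in \eqref{eq:codim}, with the value $\ell-(\ell+1)+1=0$.
\end{proof}

\begin{lem}\label{lem:transitive}
Every $u\in\mathcal I$ is of the form $\pm\varrho_X\cdot g$ with $g\in S_{n,\ell}$.
\end{lem}

\begin{proof}
Since $u$ is isotropic, we can write $\pm u=(r,dH,a)$ with $r,a\ge0$ and $ra=nd^2$. We have $\ell r-a=\pm1$, so $r$ and $a$ are coprime. Hence $n_1:=\gcd(r,n)$ and $n_2:=\gcd(a,n)$ satisfy $n_1n_2=n$. The coprime integers $r/n_1$ and $a/n_2$ have product $d^2$, so both are squares. Thus there are $p\in\ZZ\sqrt{n_1}$ and $q\in\ZZ\sqrt{n_2}$ with $(p^2,pq,q^2)=(r,d\sqrt n,a)$. Then $\det P(p,q)=a-\ell r=\mp1$, so $P(p,q)\in S_{n,\ell}$, and
\[
\varrho_X\cdot P(p,q)=\begin{pmatrix}p^2&pq\\pq&q^2\end{pmatrix}=\pm u.\qedhere
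\]
\end{proof}

\subsection{The orbits of $G_{n,\ell}$}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
(1) The first sentence follows from Lemma \ref{lem:radius} and \eqref{eq:action}. An isometry fixing $v$ preserves $\mathcal I$, so the second follows from Lemmas \ref{lem:codim0} and \ref{lem:transitive}.

(2) Here $\sqrt{n\ell}\in\ZZ$. For a wall $W_u$, the numbers $\xi_\pm(u)$ are therefore integers with product in $[1,\ell^2]$. This leaves finitely many radii. For $u\in\mathcal I$ the product is $1$, so the radius is $1$.

(3) Let $\Gamma\subset\RR_{>0}$ be the group of the numbers $(q+p\sqrt\ell)^2$ with $P(p,q)\in S_{n,\ell}$. By (1) and \eqref{eq:action}, $\Gamma$ is the set of radii of the codimension $0$ walls. It is discrete by Lemma \ref{lem:radius}. It is non-trivial, because Pell's equation $x^2-n\ell y^2=1$ has a solution in positive integers, and then $P(y\sqrt n,x)\in S_{n,\ell}$. Hence $\Gamma=\delta^\ZZ$ for some $\delta>1$, and we take $A_\ell=P(p,q)$ with $q+p\sqrt\ell=\sqrt\delta$.

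For $m\ne0$, the wall of radius $\delta^m$ has the end points $w=\pm(b_m+a_m\sqrt\ell)/(b_m-a_m\sqrt\ell)$. As $z=\kappa(w-1)/(w+1)$, these are $z=\ell a_m/(b_m\sqrt n)$ and $z=b_m/(a_m\sqrt n)$. So this wall is $C_m$.

By \eqref{eq:action}, the orbit of a wall of radius $R$ consists of the walls of radii $R^{\pm1}\delta^m$ ($m\in\ZZ$). One of these radii lies in $[\delta^{-1},1]$, and this interval contains the radii of only finitely many walls by Lemma \ref{lem:radius}. The orbit accumulates exactly at $w=0$ and $w=\infty$, that is, at $z=-\kappa$ and $z=\kappa$.
\end{proof}

The two theorems combine as follows. Let $Y$ be an abelian surface with $\NS(Y)=\ZZ H_Y$ and $(H_Y^2)=2n$, and identify its Mukai lattice and its half plane with those of $X$.

\begin{cor}\label{cor:chambers}
Let $\Phi:\DD(X)\to\DD(Y)$ be a covariant or contravariant Fourier-Mukai transform which acts on the Mukai lattice, up to sign, as $g\in G_{n,\ell}$. Then the map $z\mapsto z'$ of Theorem \ref{thm:FM} sends each wall $W$ to $W\cdot g$. Up to shift, $\Phi$ identifies the moduli spaces for $v$ in corresponding chambers.
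\end{cor}

\begin{proof}
The formula $\Phi(e^{(s+\epsilon\ii t)H})=c\,e^{z'H_Y}$ defines a homeomorphism $z\mapsto z'$ of $\HH$. The ratio $Z_{z'}(\Phi(u))/Z_{z'}(\Phi(v))$ equals $Z_z(u)/Z_z(v)$ or its complex conjugate. This gives the first claim, and the second follows from Corollary \ref{cor:moduli}.
\end{proof}

For instance, the functor $\Psi_m$ of \cite[sect.~6]{YY2} acts as $A_\ell^{-m}\Delta A_\ell^m$, that is, by $R\mapsto\delta^{2m}/R$. So it identifies the moduli space on either side of $C_{m+k}$ with the one on the opposite side of $C_{m-k}$.

\section{An example}\label{sect:example}

Let $n=1$ and $\ell=3$. Then $A_3=P(1,2)$ and $\delta=(2+\sqrt3)^2$. For a wall $W_u$, write $\xi_\pm(u)=x\pm2d\sqrt3$. By \eqref{eq:wall} and \eqref{eq:norm}, $N(u)=x^2-12d^2$ is $1$, $4$ or $9$. If it is $4$, then $x$ is even. If it is $9$, then $3$ divides $x$ and $d$. In each case the radius $|\xi_+(u)|/\sqrt{N(u)}$ is a unit of $\ZZ[\sqrt3]$, hence a power of $2+\sqrt3$.

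The even powers are the radii of the codimension $0$ walls. The odd powers form the orbit of the wall of $u=(1,-H,1)$, which has radius $2-\sqrt3$ and equation $(s+2)^2+t^2=1$. So there are exactly two orbits, as found in \cite[sect.~7]{YY2}.

\end{document}
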